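\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfu}{\mathbf{u}}

\begin{document}

\title[Finite Hopf algebroids and the chirality of depth two]
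{Galois extensions over finite Hopf algebroids\\ and the chirality of depth two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'alint and Szlach\'anyi identified the Galois extensions over Frobenius Hopf
algebroids with the balanced depth 2 Frobenius extensions. We remove the
Frobenius condition: an extension is Galois over a finite bialgebroid that is
both Hopf and anti-Hopf if and only if it is balanced and of left and right
depth 2. We then show that neither depth condition can be omitted. There is a
split separable extension, free of rank one on both sides, that is of right
depth 2 but not of left depth 2. This solves the chirality problem for depth 2
extensions, and it yields a finite Hopf bialgebroid that is not anti-Hopf. For
finite dimensional algebras we prove that the two depth conditions agree if the
extension is split, is separable, or has semisimple centralizer.
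\end{abstract}

\maketitle

\section{Introduction}

Galois extensions over finite quantum groupoids can be recognized without
reference to a coaction. By a theorem of I.~B\'alint and K.~Szlach\'anyi
\cite[Theorem 3.7]{BaSz}, an algebra extension $N\subset M$ is Galois over a
Frobenius Hopf algebroid exactly when it is Frobenius, balanced and of depth 2.
L.~Kadison \cite{Ka} dispensed with the Frobenius condition by working with
bialgebroids, on which no Hopf condition is imposed, and with only one half of
the depth 2 property. The two halves, left and right depth 2, were introduced in
\cite{KS}. They are equivalent for Frobenius extensions and, as F.~Casta\~no
Iglesias and Kadison showed \cite{CIK}, for quasi-Frobenius extensions. Whether
they are always equivalent is the \emph{chirality problem}. It is stated as an
open problem in \cite{Ka2}, see also \cite[Section 3]{CIK}, and we know of no
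later solution.

In this paper we determine what becomes of the B\'alint--Szlach\'anyi theorem
without the Frobenius hypothesis. We first restore the Hopf structure in
Kadison's theorem: each half of the depth 2 property accounts for one of the two
Hopf conditions on a bialgebroid (Theorem \ref{thm: char}). This step is short,
and it is close in spirit to Schauenburg's result \cite{Sch1} that a bialgebra
with a faithfully flat Galois extension is a Hopf algebra. Our main result is
that the two halves are independent, even for split, separable, free extensions
(Theorem \ref{thm: chiral}). So the chirality problem has a negative answer. The
same example shows that Pareigis' theorem \cite{Par}, by which a finitely
generated projective Hopf algebra has bijective antipode, has no analogue for
Hopf bialgebroids over noncommutative bases.

The algebras in the example are infinite dimensional, and for split or separable
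extensions this is unavoidable (Proposition \ref{pro: split}). We do not decide
the chirality problem for all finite dimensional algebras. We reduce that case
to counting the summands of one self-orthogonal module (Theorem
\ref{thm: findim}), which settles it for several further classes.

\subsection{Bialgebroids and their Galois extensions}

We work over a nonzero commutative ring $k$ and abbreviate ``finitely generated
projective'' to fgp. For a bimodule $X$, $\add X$ is the class of direct
summands of finite direct sums of copies of $X$, and
$X^N=\{x\in X\mid nx=xn\ \text{for all } n\in N\}$.

Let $V$ be a right bialgebroid over $R$ \cite{KS}, with source $s:R\to V$,
target $t:R^\op\to V$, bimodule structure $r\cdot v\cdot r'=v\,t(r)s(r')$ and
comultiplication $\Delta(v)=v^{(1)}\ot_R v^{(2)}$. One has
$\Delta(s(r))=1\ot s(r)$ and $\Delta(t(r))=t(r)\ot 1$. Let $V\ot^tV$ be the
quotient of $V\ot_k V$ by the relations $v\,t(r)\ot w=v\ot t(r)w$, and define
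$V\ot^sV$ in the same way using $s$. There are two canonical maps
\begin{align*}
\alpha&:V\ot^tV\to V\ot_RV, & v\ot w&\mapsto vw^{(1)}\ot w^{(2)},\\
\beta&:V\ot^sV\to V\ot_RV, & v\ot w&\mapsto w^{(1)}\ot vw^{(2)}.
\end{align*}

\begin{defi}
The bialgebroid $V$ is \emph{Hopf} if $\alpha$ is bijective and \emph{anti-Hopf}
if $\beta$ is bijective. It is \emph{left finite} if ${}_RV$ is fgp, and
\emph{finite} if both ${}_RV$ and $V_R$ are fgp.
\end{defi}

The Hopf condition is the right handed form of Schauenburg's notion of a
$\times_R$-Hopf algebra \cite{Sch2}. A bialgebra is Hopf and anti-Hopf if and
only if it has a bijective antipode. Hopf algebroids with bijective antipode
satisfy both conditions \cite[Proposition 4.2]{BSz}. In particular, Frobenius
Hopf algebroids are finite, Hopf and anti-Hopf.

A right $V$-comodule $X$, with coaction $\delta(x)=x^{(0)}\ot_Rx^{(1)}$, has a
unique left $R$-module structure such that
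\begin{equation}\label{eq: left}
\delta(r\cdot x)=x^{(0)}\ot s(r)x^{(1)}.
\end{equation}
This makes $X$ a bimodule, and comodule maps are bimodule maps
\cite[Proposition 1.1]{BaSz}. If $M$ is a comodule algebra, its coinvariant
subalgebra $N$ commutes with the image of $R$ in $M$. The extension $N\subset M$
is \emph{$V$-Galois} if
\[
\gamma:M\ot_NM\to M\ot_RV,\qquad m\ot m'\mapsto m\,m'^{(0)}\ot m'^{(1)}
\]
is bijective. This is an $M$-$M$-bimodule map for the actions
$m'(m\ot v)m''=m'm\,m''^{(0)}\ot v\,m''^{(1)}$.

\subsection{Extensions of depth two}

To a unital subalgebra $N\subset M$ we attach
\[
K=M\ot_NM,\qquad C=M^N,\qquad S=\End({}_NM_N),\qquad T=K^N .
\]
Elements of $T$ are written $v=v^1\ot v^2$, with the summation suppressed. The
product $vw=w^1v^1\ot v^2w^2$ identifies $T$ with $\End({}_MK_M)$.

The extension is \emph{right D2} if ${}_MK_N\in\add({}_MM_N)$, and \emph{left
D2} if ${}_NK_M\in\add({}_NM_M)$. Passing to opposite algebras interchanges
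these conditions. By \cite[Theorem 2.1]{KK} and its mirror image, in the right
D2 case ${}_CT$ is fgp and
\begin{equation}\label{eq: kappa}
\kappa:M\ot_CT\to K,\qquad m\ot v\mapsto mv^1\ot v^2
\end{equation}
is bijective, while in the left D2 case $T_C$ is fgp and
\begin{equation}\label{eq: kappa'}
\kappa':T\ot_CM\to K,\qquad v\ot m\mapsto v^1\ot v^2m
\end{equation}
is bijective. The module $M_N$ is \emph{balanced} if every map commuting with
$\End(M_N)$ is right multiplication by an element of $N$. Generators are
balanced. The extension is \emph{split} if there is an $N$-$N$-bimodule
projection $M\to N$, and \emph{separable} if the multiplication $K\to M$ splits
as an $M$-$M$-bimodule map.

We shall use the following results from \cite[Proposition 1.1, Theorem 2.1]{Ka}.

\begin{thm}[Kadison]\label{thm: Kadison}
Let $N\subset M$ be an algebra extension.
\begin{enumerate}
\item If it is right D2, then
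\[
\Lambda:T\ot_CT\to(M\ot_NM\ot_NM)^N,\qquad v\ot w\mapsto v^1\ot v^2w^1\ot w^2
\]
is bijective, and $T$ is a left finite right bialgebroid over $C$ with
$s(c)=1\ot c$, $t(c)=c\ot1$ and $\Lambda\Delta(v)=v^1\ot1\ot v^2$.
\item It is $V$-Galois for some left finite right bialgebroid $V$ if and only if
it is right D2 and $M_N$ is balanced. In that case one can take $V=T$.
\end{enumerate}
\end{thm}

\section{An intrinsic characterization without the Frobenius condition}

\begin{lem}\label{lem: T Hopf}
If $N\subset M$ is right D2, then $T$ is Hopf. If it is also left D2, then $T$
is finite and anti-Hopf.
\end{lem}
\begin{proof}
Under $\Lambda$, left multiplication by $v$ on the first factor of $T\ot_CT$
becomes $x\ot y\ot z\mapsto xv^1\ot v^2y\ot z$. On the second factor it becomes
$x\ot y\ot z\mapsto x\ot yv^1\ot v^2z$. Hence
\[
\Lambda\alpha(v\ot w)=w^1v^1\ot v^2\ot w^2,\qquad
\Lambda\beta(v\ot w)=w^1\ot v^1\ot v^2w^2 .
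\]

Tensoring \eqref{eq: kappa} on the right with $M$ over $N$ gives an isomorphism
\[
K\ot_CT\to M\ot_NM\ot_NM,\qquad (x\ot y)\ot v\mapsto xv^1\ot v^2\ot y,
\]
where $C$ acts on $K$ by $(x\ot y)\cdot c=xc\ot y$. It is an $N$-$N$-bimodule
map, with $N$ acting on the factor $K$. Since ${}_CT$ is fgp, the
$N$-centralizer of the domain is $K^N\ot_CT$. Here $w\cdot c=t(c)w$ for
$w\in K^N$ and $c\cdot v=v\,t(c)$ for $v\in T$. So this centralizer is $T\ot^tT$
with the factors interchanged, and the induced bijection is $\Lambda\alpha$.

In the left D2 case \eqref{eq: kappa'} gives in the same way an isomorphism
\[
T\ot_CK\to M\ot_NM\ot_NM,\qquad v\ot(x\ot y)\mapsto x\ot v^1\ot v^2y,
\]
with $c\cdot(x\ot y)=x\ot cy$. Now $T_C$ is fgp, $v\cdot c=v\,s(c)$, and
$c\cdot w=s(c)w$ for $w\in K^N$. So the induced bijection of centralizers is
$\Lambda\beta$.
\end{proof}

\begin{lem}\label{lem: anti}
If $V$ is finite and anti-Hopf, then every $V$-Galois extension is left D2.
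\end{lem}
\begin{proof}
For a right comodule $X$, equation \eqref{eq: left} shows that
\[
\psi_X:V\ot_RX\to X\ot_RV,\qquad v\ot x\mapsto x^{(0)}\ot vx^{(1)}
\]
is well defined. It is natural in $X$. On a comodule $X=Y\ot_RV$ with coaction
$Y\ot\Delta$, the left action is $r\cdot(y\ot w)=y\ot s(r)w$. Therefore
$V\ot_RX\cong Y\ot_R(V\ot^sV)$, and $\psi_X$ becomes the bijection
$Y\ot_R\beta$. An arbitrary comodule $X$ is the kernel of the comodule map
\[
\delta\ot V-X\ot\Delta:\ X\ot_RV\to X\ot_RV\ot_RV .
\]
Both $V\ot_R-$ and $-\ot_RV$ are exact, so $\psi_X$ is bijective for all $X$.

If $N\subset M$ is $V$-Galois, then $\gamma^{-1}\psi_M:V\ot_RM\to K$ is an
isomorphism of $N$-$M$-bimodules, where both algebras act on the factor $M$. As
$V_R$ is fgp, we get $K\in\add({}_NM_M)$.
\end{proof}

\begin{thm}\label{thm: char}
Let $N\subset M$ be an algebra extension.
\begin{enumerate}
\item The following conditions are equivalent.
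\begin{enumerate}
\item It is $V$-Galois for some $V$ that is finite, Hopf and anti-Hopf.
\item It is $V$-Galois for some $V$ that is finite and anti-Hopf.
\item It is left D2 and right D2, and $M_N$ is balanced.
\end{enumerate}
\item The following conditions are equivalent.
\begin{enumerate}
\item It is $V$-Galois for some $V$ that is left finite and Hopf.
\item It is right D2, and $M_N$ is balanced.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
$(1a)\Rightarrow(1b)$ is trivial. $(1b)\Rightarrow(1c)$ follows from Theorem
\ref{thm: Kadison} and Lemma \ref{lem: anti}, and $(2a)\Rightarrow(2b)$ from
Theorem \ref{thm: Kadison}. For $(1c)\Rightarrow(1a)$ and $(2b)\Rightarrow(2a)$
take $V=T$ in Theorem \ref{thm: Kadison} and apply Lemma \ref{lem: T Hopf}.
\end{proof}

\begin{rmk}
One cannot require a bijective antipode in (1a). Let $k$ be a field, and let
$N=k[x]/(x^2)$ act on $W=N\oplus k$, so that $N\subset M:=\End_k(W)$. Every
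finite dimensional $M$-$M$-bimodule is a direct sum of copies of $M$, so the
extension is left and right D2. The module $M_N\cong W^3$ is a generator, hence
balanced, and it is not projective. But Galois extensions over fgp Hopf
algebroids with bijective antipode are projective, by a theorem of G.~B\"ohm
\cite[Section 4]{Bo}. In particular, the class described in (1) is strictly
larger than the class described in \cite[Theorem 3.7]{BaSz}.
\end{rmk}

\section{An extension of depth two on one side only}

The two classes in Theorem \ref{thm: char} are different.

\begin{thm}\label{thm: chiral}
Over every nonzero commutative ring $k$ there is an algebra extension
$N\subset M$ with the following properties.
\begin{enumerate}
\item The modules ${}_NM$ and $M_N$ are free of rank one, and the extension is
split and separable.
\item $M\ot_NM\cong M$ as $M$-$N$-bimodules. In particular, the extension is
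right D2.
\item The extension is not left D2.
\item The extension is $T$-Galois. The bialgebroid $T$ is free of rank one over
its base on both sides, and it is Hopf but not anti-Hopf.
\end{enumerate}
\end{thm}

We shall construct a functor $F$ with a left adjoint $L$ and a right adjoint
$G$, such that $FLF\cong F$ while $FGF$ is essentially larger than $F$. The
asymmetry comes from a monoid of monotone maps that is closed under left
adjoints but not under right adjoints. Iterated adjoints of monotone maps on
integers were studied by Lambek \cite{La}, and a similar one-sidedness of duals
underlies Takeuchi's Hopf algebras with non-bijective antipode \cite{Ta}. To
satisfy the finiteness inherent in depth 2, we add up all members of the monoid,
each infinitely often. We do this in a category of relations, where infinite
disjoint unions still have duals, and we linearize only afterwards.

\subsection{Labelled sets}

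Let $\NN=\{0,1,2,\dots\}$. The objects of the category $\cA$ are the countable
sets $A$ equipped with a \emph{label} function $A\to\NN$, $a\mapsto|a|$. A
morphism $A\to B$ is a relation $\rho\subset B\times A$ such that
\[
(b,a)\in\rho\quad\Longrightarrow\quad|a|\le|b| .
\]
We call $a$ the source and $b$ the target of the pair $(b,a)$. Morphisms are
composed as relations, and the empty relation is allowed. An object is
\emph{full} if every label occurs in it infinitely often. Any two full objects
are isomorphic, by a label preserving bijection.

Let $\cW$ be the countable monoid of nondecreasing maps $f:\NN\to\NN$ that
satisfy $f(x+1)=f(x)+1$ for all large $x$, and let
$\cU=\{f\in\cW\mid f(0)=0\}$. For $f\in\cU$ put
\[
f^-(y)=\min\{x\mid y\le f(x)\},\qquad f^+(y)=\max\{x\mid f(x)\le y\}.
\]
Then $f^-\in\cU$, $f^+\in\cW$, and
\begin{equation}\label{eq: galois}
f^-(y)\le x\iff y\le f(x),\qquad f(x)\le y\iff x\le f^+(y).
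\end{equation}

A countable family $\bff=(f_i)_{i\in I}$ in $\cW$ defines a functor
$[\bff]:\cA\to\cA$ by
\[
[\bff]A=I\times A,\qquad|(i,a)|=f_i(|a|),\qquad[\bff]\rho=\id_I\times\rho .
\]
The composite $[\bff][\bfg]$ is the functor of the family $(f_ig_j)_{i,j}$.
Families that differ by a bijection of their index sets give naturally
isomorphic functors. If $\bff$ contains the identity map and $A$ is full, then
$[\bff]A$ is full.

Fix a family $\bfu=(u_i)_{i\in I}$ that lists every element of $\cU$ countably
infinitely often, and an index $o\in I$ with $u_o=\id$. Put
\[
F=[\bfu],\qquad L=[(u_i^-)_{i\in I}],\qquad G=[(u_i^+)_{i\in I}].
\]

\begin{lem}\label{lem: adj}
There are adjunctions $L\dashv F\dashv G$ and a natural isomorphism
$FLF\cong F$.
\end{lem}
\begin{proof}
The rule $(b,(i,a))\leftrightarrow((i,b),a)$ matches subsets of
$B\times(I\times A)$ with subsets of $(I\times B)\times A$, and it is compatible
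with composition on either side. By \eqref{eq: galois} it restricts to
bijections $\Hom(LA,B)\cong\Hom(A,FB)$ and $\Hom(FA,B)\cong\Hom(A,GB)$.

The functor $FLF$ belongs to the countable family $(u_iu_j^-u_l)_{i,j,l}$, whose
members lie in $\cU$. Already the members with $j=l=o$ list every element of
$\cU$ infinitely often. So this family is a reindexing of $\bfu$.
\end{proof}

\subsection{The extension}

Fix a full object $\Omega$ and put $B=F\Omega$. The functor $F$ embeds the
monoid $\cN=\End_\cA(\Omega)$ in the monoid $\cM=\End_\cA(B)$. Our extension is
the inclusion of monoid algebras
\[
N=k\cN\ \subset\ M=k\cM .
\]
We write $kX$ for the free $k$-module on a set $X$, and we extend composition
bilinearly. Note that the empty relation is a basis element, not zero.

\begin{proof}[Proof of Theorem \ref{thm: chiral} (1) and (2)]
For $m\in\cM=\Hom(B,F\Omega)$ let $\hat m:LB\to\Omega$ be the adjoint morphism.
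Then $F(n)m$ corresponds to $n\hat m$, and $mm'$ corresponds to $\hat mL(m')$.
Since $LB$ is full, there is $y\in\cM$ such that $\hat y$ is an isomorphism.
Every $m\in\cM$ is then uniquely of the form $F(n)y$ with $n\in\cN$. So ${}_NM$
is free with basis $y$. The same argument with the adjoint morphisms
$\check m:\Omega\to GB$ shows that $M_N$ is free of rank one.

Consider the well defined maps
\begin{align*}
\Xi&:K\to k\Hom(FLB,B),& m\ot m'&\mapsto m\,F(\hat m'),\\
\Xi'&:K\to k\Hom(B,FGB),& m\ot m'&\mapsto F(\check m)\,m'.
\end{align*}
The elements $m\ot y$ with $m\in\cM$ form a $k$-basis of $K$, and $F(\hat y)$ is
invertible. So $\Xi$ is bijective, and symmetrically so is $\Xi'$. For $x\in K$
and $m,m'\in\cM$ we have
\begin{equation}\label{eq: Xi}
\Xi(mxm')=m\,\Xi(x)\,FL(m'),\qquad\Xi'(mxm')=FG(m)\,\Xi'(x)\,m' .
\end{equation}
If $\theta:F\to FLF$ is a natural isomorphism, then
$x\mapsto\Xi(x)\theta_\Omega$ is a left $M$-linear bijection $K\to M$. It is
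right $N$-linear because $FLF(n)\theta_\Omega=\theta_\Omega F(n)$. This proves
(2).

The relations $\iota_A=\{((o,a),a)\mid a\in A\}$ and
$\pi_A=\{(a,(o,a))\mid a\in A\}$ are natural transformations $\id\to F\to\id$
with $\pi\iota=\id$. Hence
\begin{equation}\label{eq: P}
P:M\to N,\qquad P(m)=\pi_\Omega\,m\,\iota_\Omega
\end{equation}
is an $N$-$N$-bimodule projection, and the extension is split.

The unit of $L\dashv F$ is $\eta_A=\{((i,i,a),a)\mid i\in I,\ a\in A\}$, and the
multiplication map $K\to M$ is $x\mapsto\Xi(x)\eta_B$. The natural
transformation $\pi':FL\to\id$ given by $\pi'_A=\{(a,(o,o,a))\mid a\in A\}$
satisfies $\pi'\eta=\id$. By \eqref{eq: Xi}, the element $\Xi^{-1}(\pi'_B)$
commutes with $M$ and multiplies to $1$. So the extension is separable.
\end{proof}

\subsection{Failure of left depth two}

The obstruction is a triangularity property. It is related to the test by
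one-sided invariance of ideals proposed in \cite{Ka2}.

\begin{proof}[Proof of Theorem \ref{thm: chiral} (3)]
Let $e\in\cN$ and $p\in\cM$ be the identity relations of the sets of points with
positive label in $\Omega$ and in $B$, respectively. Then $P(p)=e$.

For $m\in\cM$, every source of $mp$ has positive label, and hence so does every
target $(i,a)$. Since $u_i(0)=0$, this forces $|a|>0$. Thus $F(e)mp=mp$, and by
linearity
\[
(1-F(e))\,M\,p=0 .
\]
Suppose that the extension is left D2. Then $K\in\add({}_NM_M)$, and therefore
$(1-F(e))Kp=0$. In particular $(1-F(e))m\ot p=0$ for all $m\in M$. Applying the
map $K\to M$, $x\ot x'\mapsto x\,F(P(x'))$, we obtain
\begin{equation}\label{eq: false}
(1-F(e))\,m\,F(e)=0\qquad\text{for all }m\in M .
\end{equation}

Choose $j\in I$ with $u_j(x)=\max(x-1,0)$, and points $a_0,a_1\in\Omega$ with
labels $0$ and $1$. Both $(o,a_0)$ and $(j,a_1)$ have label $0$ in $B$, so
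\[
m=\{((o,a_0),(j,a_1))\}
\]
belongs to $\cM$. We have $mF(e)=m$ and $F(e)m=\emptyset$. So the left hand side
of \eqref{eq: false} is $m-\emptyset$, a difference of two distinct basis
elements of $M$. This is a contradiction.
\end{proof}

\subsection{The bialgebroid of the extension}

To compute $T_C$ we need to know which relations can occur in a linear
intertwiner.

\begin{lem}\label{lem: diag}
Let $X=[\bff]$ and $X'=[\bfg]$, and let $\theta\in k\Hom(X\Omega,X'\Omega)$
satisfy $\theta X(n)=X'(n)\theta$ for all $n\in\cN$. Then every relation in the
support of $\theta$ consists of pairs of the form $((j,a),(i,a))$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the support, and suppose that $\rho\in\Sigma$ contains
$((j,a'),(i,a))$ with $a'\ne a$. For $D\subset\Omega$ let $e_D\in\cN$ be the
identity relation of $D$. Since $\Sigma$ is finite, there is a finite set
$D\ni a$ such that the relations $\sigma X(e_D)$, $\sigma\in\Sigma$, are
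pairwise distinct. As $\Omega$ is full, it has a label preserving permutation
$g$ with $ga=a$ and $ga'\notin D$.

From $X'(g)\theta X(g^{-1})=\theta$ we get
$\rho':=X'(g)\rho X(g^{-1})\in\Sigma$. By the choice of $D$, the relation
$\rho'X(e_D)$ lies in the support of $\theta X(e_D)=X'(e_D)\theta$. So all its
targets have second coordinate in $D$. But it contains $((j,ga'),(i,a))$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: chiral} (4)]
The module $M_N$ is free, hence balanced. By (2), Theorem \ref{thm: Kadison} and
Lemma \ref{lem: T Hopf}, the extension is $T$-Galois and $T$ is Hopf. Taking
$N$-centralizers in (2) gives ${}_CT\cong{}_CC$.

For $X=[\bff]$, let $\mathcal I(X)$ be the set of all
$\theta\in k\Hom(B,X\Omega)$ with $\theta F(n)=X(n)\theta$ for all $n\in\cN$. It
is a right module over $C=\mathcal I(F)$ by composition, and \eqref{eq: Xi}
gives $T_C\cong\mathcal I(FGF)$.

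The functor $FGF$ belongs to the family $(u_iu_j^+u_l)_{i,j,l}$ in $\cW$. In
each member, replace the value at $0$ by $0$, and let $\bar X$ be the functor of
the new family. This family lies in $\cU$ and lists each element of $\cU$
infinitely often, so $\bar X\cong F$. The objects $\bar X\Omega$ and $FGF\Omega$
have the same underlying set, and $\bar X(n)=FGF(n)$ as relations. Their labels
differ only at points lying over some $a\in\Omega$ with $|a|=0$, where the label
in $\bar X\Omega$ is $0$. Hence
$\mathcal I(\bar X)\subset\mathcal I(FGF)$.

Conversely, take a relation in the support of an element of $\mathcal I(FGF)$.
By Lemma \ref{lem: diag}, if one of its pairs has its target over a point $a$
with $|a|=0$, then the source of that pair is some $(i,a)$, which has label
$u_i(0)=0$. So the relation is also a morphism $B\to\bar X\Omega$. Therefore
\[
T_C\cong\mathcal I(FGF)=\mathcal I(\bar X)\cong\mathcal I(F)=C_C .
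\]
Thus $T$ is finite. By Lemma \ref{lem: anti} and (3) it is not anti-Hopf.
\end{proof}

\begin{rmk}
The opposite extension $N^\op\subset M^\op$ is left D2 but not right D2. Since
the two conditions agree for quasi-Frobenius extensions \cite{CIK}, our
extension is not quasi-Frobenius, although it is split, separable and fgp on
both sides. So it also gives a negative answer to \cite[Problem 3.8]{CK}, and it
shows that in the theorem that biseparable D2 extensions are quasi-Frobenius
\cite{KS}, both depth conditions are needed.
\end{rmk}

\section{Finiteness conditions that exclude chirality}

If a module or bimodule $X$ has semiperfect endomorphism ring, then the
Krull--Schmidt theorem holds in $\add X$. We write $|X|$ for the number of
isomorphism classes of indecomposable summands of $X$. If $X'\in\add X$ and
$|X'|=|X|$, then $X\in\add X'$.

For an $A$-$A$-bimodule $X$ that is fgp on the left, let
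${}^*X=\Hom({}_AX,{}_AA)$ be the left dual bimodule. Dualization is additive and
fully faithful on such bimodules, so $|{}^*X|=|X|$ whenever $|X|$ is defined.

For an $N$-$M$-bimodule $X$, let $J(X)=\Hom({}_NM,{}_NX)$, with the
$M$-$M$-bimodule structure $(mfm')(x)=f(xm)m'$. The functor $J$ is right adjoint
to restriction from $M$-$M$-bimodules to $N$-$M$-bimodules. Put
$E=J(M)=\End({}_NM)$. If $N\subset M$ is right D2, then ${}_MK$ is fgp.
Dualizing ${}_MK_N\in\add({}_MM_N)$ gives
\begin{equation}\label{eq: E}
{}_ME_M\cong{}^*K,\qquad{}_NE_M\in\add({}_NM_M).
\end{equation}

\subsection{Split and separable extensions}

\begin{pro}\label{pro: split}
A right D2 extension $N\subset M$ is left D2 in each of the following cases.
\begin{enumerate}
\item It is split and $S$ is semiperfect.
\item It is separable and $T$ is semiperfect.
\end{enumerate}
\end{pro}
\begin{proof}
(1) Let $P:M\to N$ be a bimodule projection. The right D2 condition provides
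finitely many $g_j\in S$ and $w_j\in T$ with
$1\ot m=\sum_jg_j(m)w_j^1\ot w_j^2$ for all $m\in M$. Hence
$m=\sum_jP(g_j(m)w_j^1)w_j^2$, which shows that ${}_NM$ is fgp.

The bimodule ${}^*M=\Hom({}_NM,{}_NN)$ is a summand of ${}_NE_N$, so it lies in
$\add({}_NM_N)$ by \eqref{eq: E}. As $|{}^*M|=|{}_NM_N|$, it follows that
${}_NM_N\in\add({}^*M)$. Therefore, as $N$-$M$-bimodules,
\[
K\in\add({}^*M\ot_NM)=\add E\subset\add M .
\]

(2) By separability, ${}_ME_M$ is a summand of $K\ot_ME=M\ot_NE$, which lies in
$\add({}_MK_M)$ by \eqref{eq: E}. As $|E|=|{}^*K|=|K|$, we get
${}_MK_M\in\add({}_ME_M)$. Restrict the left action to $N$ and use \eqref{eq: E}
again.
\end{proof}

\subsection{Finite dimensional algebras}

From now on $k$ is a field and $M$ is finite dimensional. Then $S$ and $T$ are
finite dimensional, hence semiperfect, and $|T|$ is the number of simple
$T$-modules. For an $M$-$M$-bimodule $X$, the space
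$X^N\cong\Hom_{M\text{-}M}(K,X)$ is a right $T$-module by $x\cdot v=v^1xv^2$.

\begin{thm}\label{thm: findim}
Let $N\subset M$ be a right D2 extension of finite dimensional algebras. Then
the right $T$-module $Y=J(K)^N=\Hom_{N\text{-}N}(M,M\ot_NM)$ has the following
properties.
\begin{enumerate}
\item $\Ext^i_T(Y,Y)=0$ for all $i>0$.
\item $|Y|\ge|T|$, with equality if and only if $N\subset M$ is left D2.
\end{enumerate}
\end{thm}
\begin{proof}
Put $Z=J(K)$. Since ${}_MK$ is fgp, there are $M$-$M$-bimodule isomorphisms
\begin{equation}\label{eq: Z}
Z\cong\Hom({}_MK,{}_MK)\cong{}^*K\ot_MK\cong E\ot_NM .
\end{equation}
So ${}_NZ_M\in\add({}_NK_M)$ by \eqref{eq: E}.

(1) Consider the relative bar resolution $B_\bullet\to Z$, in which
$B_n=M^{\ot_N(n+1)}\ot_NZ$. It is a complex of $M$-$M$-bimodules with the
$N$-$M$-linear contracting homotopy $x\mapsto1\ot x$. By the right D2 condition
and induction, every tensor power $M^{\ot_Nj}$, $j\ge1$, lies in
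$\add({}_MM_N)$. Hence $B_n\in\add({}_MK_M)$, and $B_\bullet^N\to Y$ is a
projective resolution over $T$. Moreover,
\[
\Hom_T(B_n^N,Y)\cong\Hom_{M\text{-}M}(B_n,Z)\cong\Hom_{N\text{-}M}(B_n,K),
\]
compatibly with the differentials. By the contracting homotopy, this complex has
no cohomology in positive degrees, and its cohomology in degree $0$ is
$\Hom_{N\text{-}M}(Z,K)\cong\End({}_MZ_M)$. This proves (1). It also shows that
$(-)^N$ induces an algebra isomorphism $\End({}_MZ_M)\cong\End_T(Y)$, so that
$|Y|=|Z|$.

(2) The bimodule ${}_NM_M$ is a summand of ${}_NK_M$, so $E=J(M)$ is a summand
of $Z=J(K)$. Hence
\[
|Y|=|Z|\ge|E|=|K|=|T|,
\]
with equality if and only if $Z\in\add({}_ME_M)$. If the extension is left D2,
this containment follows by applying $J$ to ${}_NK_M\in\add({}_NM_M)$.
Conversely, suppose that it holds. The map $K\to Z$, $x\mapsto\{m\mapsto mx\}$,
is split by evaluation at $1$, which is $N$-$M$-linear. So
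${}_NK_M\in\add({}_NE_M)\subset\add({}_NM_M)$ by \eqref{eq: E}.
\end{proof}

\begin{cor}
For an extension $N\subset M$ of finite dimensional algebras, left D2 and right
D2 are equivalent under any one of the following assumptions.
\begin{enumerate}
\item The extension is split or separable.
\item The centralizer $C$ is semisimple.
\item The algebra $T$ is hereditary or of finite representation type.
\end{enumerate}
\end{cor}
\begin{proof}
The assumptions are invariant under passing to opposite algebras, so we may
suppose that the extension is right D2. Case (1) is Proposition
\ref{pro: split}. In the other cases it suffices to show that $|Y|\le|T|$.

(2) Tensoring \eqref{eq: kappa} with $E$ over $M$ gives $E\ot_CT\cong E\ot_NM$.
Taking $N$-centralizers and using \eqref{eq: Z}, we get $S\ot_CT\cong Y$, where
$S=E^N$. The map $\alpha$ of $T$ is bijective by Lemma \ref{lem: T Hopf}, and it
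is linear for left multiplication on the first factor. Tensoring it with $S$
over $T$ gives a bijection $S\ot_{t(C)}T\to S\ot_CT$. Since
$\Lambda\Delta(w)=w^1\ot1\ot w^2$, the composite bijection
$S\ot_{t(C)}T\to Y=(E\ot_NM)^N$ is
\[
f\ot w\mapsto w^1f\ot w^2=(f\ot1)\cdot w,
\]
which is right $T$-linear. So $Y$ is induced from the semisimple subalgebra
$t(C)$. It is therefore projective, and $|Y|\le|T|$.

(3) A module $Y$ with $\Ext_T^{>0}(Y,Y)=0$ satisfies $|Y|\le|T|$ if it has
projective dimension at most one \cite{Bon}, and also if $T$ has finite
representation type \cite{En}.
\end{proof}

By Theorem \ref{thm: findim}, a one-sided D2 extension of finite dimensional
algebras would produce a self-orthogonal module with more indecomposable
summands than there are simple modules. The recently announced counterexample to
the Auslander--Reiten conjecture \cite{OAI} gives modules of this kind. We do
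not know whether such a module can arise from a right D2 extension.

\end{document}
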